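# Channel assignment beyond meet-in-the-middle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalik and Socała solved Channel Assignment with $n$ vertices and weights at most $\ell$ in time $O^*((2\sqrt{\ell+1})^n)$. We halve the exponent of $\ell$, giving a deterministic algorithm with running time $O^*((C\ell^{1/4}\log^2\ell)^n)$ for an absolute constant $C$. The algorithm also counts solutions. For unbounded weights we improve $O^*(n!)$ to $O^*(n^{n/2+o(n)})$. Finally, we show that the problem can be solved in time $O((2+\varepsilon)^n)$ for every fixed $\ell$ and $\varepsilon>0$ if and only if 3-SAT can be solved in subexponential time.

## 1. Introduction

An instance of *$\ell$-bounded Channel Assignment* consists of $V=\{1,\dots,n\}$, with $n\ge2$, and symmetric weights $w(u,v)\in\{0,\dots,\ell\}$. An assignment $c:V\to\{0,\dots,s-1\}$ is *proper* if $|c(u)-c(v)|\ge w(u,v)$ for all $u\ne v$. The *span* is the least $s$ for which a proper assignment exists. It is at most $n\ell$. Logarithms are binary, and $O^*$ hides factors polynomial in the input size.

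### Previous results

| Running time | Source |
|---|---|
| $O^*(n!)$ and $O^*((2\ell+1)^n)$ | McDiarmid [9] |
| $O^*((\ell+2)^n)$ | Král' [8] |
| $O^*((\ell+1)^n)$ | Cygan and Kowalik [4] |
| $O^*((2\sqrt{\ell+1})^n)$ | Kowalik and Socała [7] |

To our knowledge, no better bounds have been published for this problem. With $m=\min\{\ell,n^2\}$, the best of them is $m^{n/2}$, up to a factor $2^{O(n)}$.

Socała [10] showed that a $2^{o(n\log n)}$-time algorithm would contradict the Exponential Time Hypothesis (ETH). His reduction uses exponentially large weights.

### New results

Our main theorem replaces $m^{n/2}$ by $m^{(1/4+o(1))n}$, where $o(1)\to0$ as $m\to\infty$.

**Theorem 1.** Let $\ell\ge2$ and $m=\min\{\ell,n^2\}$. For an absolute constant $C$, there are deterministic algorithms that compute

- (a) the span, in time $O^*\big((C\,m^{1/4}\log^2 m)^n\big)$;
- (b) the number of proper assignments for a given $s$, in time $(C\,\ell^{1/4}\log^2\ell)^n\operatorname{poly}(n,\ell,\log s)$.

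The constant $C$ is large. The next bound improves the previous best base for every fixed $\ell\ge3$.

**Theorem 2.** For $\ell\ge1$, the span can be computed deterministically in time $O^*((\sqrt\ell+\sqrt{\ell+1})^n)$. Given lists $\Lambda(v)\subseteq\{0,\dots,s-1\}$, the proper assignments that respect them can be counted in time $(\sqrt\ell+\sqrt{\ell+1})^n\operatorname{poly}(n,\ell,s)$.

Both theorems are unconditional and allow $\ell$ to grow with $n$. For fixed $\ell$, we determine exactly when the base can be made independent of $\ell$.

**Theorem 3.** The following are equivalent. Hidden constants may depend on $\ell,\varepsilon,\delta$.

- (a) For every $\varepsilon>0$, 3-SAT with $N$ variables is solvable in time $O(2^{\varepsilon N})$. That is, ETH is false.
- (b) For every $\ell$ and $\varepsilon>0$, $\ell$-bounded Channel Assignment is solvable in time $O((2+\varepsilon)^n)$.
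- (c) For every $\delta>0$, there are arbitrarily large $\ell$ for which it is solvable in time $O(\ell^{\delta n})$.

The equivalence holds both for deterministic and for bounded-error algorithms. Recent work treats ETH as refuted; see [12]. Given that refutation, Theorem 3 yields (b), which improves the previous base for every fixed $\ell\ge2$. We have not verified the refutation, and none of our proofs uses it.

### Idea of Theorem 1

Sort the vertices by colour and guess their partition into about $\log\ell$ consecutive blocks. Constraints between blocks become difference constraints. We partition the solutions of these constraints into boxes, in each of which the variables interact only in groups of at most three.

Specifying a box costs only a quarter of the bits that the box fixes. Within a box, we process the blocks in a suitable order, which need not be the colour order. A dynamic program then has to remember only a quarter of the remaining bits.

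## 2. A sweep: proof of Theorem 2

As in [7], a state records a lower bound on the colour of each uncoloured vertex. We process the pairs (colour, vertex) in lexicographic order.

Suppose $(p,k)$ has just been processed. Consider a proper, list-respecting assignment $c$ of a set $X$ that uses only processed pairs. Its *state* is $(X,g)$, where for $y\notin X$,

$$g(y)=\max\Big(\{p+[y\le k]\}\cup\{c(x)+w(x,y):x\in X\}\Big).$$

Here $[\cdot]$ is 1 if the condition holds and 0 otherwise. An unprocessed pair $(q,y)$ satisfies all distance constraints with $c$ exactly when $q\ge g(y)$.

We store each reachable state with its number of partial assignments, starting from $(\emptyset,0)$. When $(p,v)$ is processed, states with $v\in X$ are unchanged. The other states have up to two transitions:

- Skip the pair, replacing $g(v)$ by $\max\{g(v),p+1\}$.
- If $g(v)=p\in\Lambda(v)$, add $v$ to $X$ and replace each remaining $g(y)$ by $\max\{g(y),p+w(v,y)\}$.

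Every proper, list-respecting assignment corresponds to exactly one sequence of transitions ending with $X=V$.

Fix $p,k,X$. We bound the number of reachable functions $g$ in two ways.

1. The value $g(y)$ has at most $\ell$ possibilities if $y\le k$, and at most $\ell+1$ if $y>k$.
2. The function $g$ is determined by the numbers $\max\{c(x),p-\ell\}$ for $x\in X$. Each has at most $\ell+1$ possibilities if $x\le k$, and at most $\ell$ if $x>k$.

Take the geometric mean of the two bounds. Each vertex contributes $\sqrt\ell$ on one side of the partition $(X,V\setminus X)$ and $\sqrt{\ell+1}$ on the other. Summing over $X$ gives at most $(\sqrt\ell+\sqrt{\ell+1})^n$ states at each of the $ns$ steps. This proves the counting bound.

To find the span when $\ell\le n^2$, try every $s\le n\ell$. When $\ell>n^2$, the $O^*(n!)$ algorithm is fast enough. ∎

## 3. Decomposing difference constraints

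Let $U$ be a set of $n$ variables with domain $\{0,\dots,D-1\}$, where $D=2^L$ and $L\ge1$. Consider integer constraints $x_v-x_u\ge a_{uv}$, at most one for each pair of distinct variables. A point is *feasible* if it satisfies all of them.

For $0\le j\le L$, a *level-$j$ interval* is a set $\{i2^j,\dots,(i+1)2^j-1\}$. Write $I_j(y)$ for the one containing $y$. A *box* is a product of intervals $B=\prod_{v\in U}B_v$. Its *residual graph* joins $u$ and $v$ if they have a constraint that fails at some point of $B$. For $r:U\to\{0,\dots,L\}$, put $|r|=\sum_v r(v)$.

**Lemma 4.** To each feasible $x$ one can associate a function $r_x:U\to\{0,\dots,L\}$ such that the boxes $B(x)=\prod_v I_{r_x(v)}(x_v)$ have the following properties.

1. If $x'\in B(x)$ is feasible, then $B(x')=B(x)$.
2. Each component of the residual graph of $B(x)$ has at most three vertices, and $r_x$ is constant on it.
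3. For each $r$, there are at most $61^n\,2^{(nL-|r|)/4}$ boxes $B(x)$ with $r_x=r$. They can be listed within this time bound, up to a polynomial factor.

**Proof.** For $0\le j<L$, let $H_j$ be the graph joining $u$ and $v$ if they have a constraint that fails somewhere on $I_{j+1}(x_u)\times I_{j+1}(x_v)$. Then $H_0\subseteq\dots\subseteq H_{L-1}$.

Call a component *large* if it has at least four vertices. Let $Z_j$ be the union of the large components of $H_j$, and put $Z_{-1}=\emptyset$ and $Z_L=U$. These sets increase with $j$. Define

$$r(v)=r_x(v)=\min\{j:v\in Z_j\},$$

and write $B=B(x)$.

*Property 1.* The set $Z_j$ is also the union of the large components of the induced graph $H_j[Z_{j+1}]$. This graph depends only on the intervals $I_{j+1}(x_v)$ with $v\in Z_{j+1}$. Such vertices have $r(v)\le j+1$, so these intervals are the same for all points of $B$. By downward induction on $j$, the points $x$ and $x'$ have the same sets $Z_j$, and hence the same box.

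*Property 2.* Let $uv$ be a residual edge, with $j=r(u)\ge r(v)$. Since $x$ is feasible, $j\ge1$. The constraint fails somewhere on $I_j(x_u)\times I_j(x_v)$, so $uv\in H_{j-1}$. As $u\notin Z_{j-1}$, also $v\notin Z_{j-1}$, and therefore $r(v)=j$.

Thus $r$ has a constant value $j$ on each nontrivial residual component. That component lies in a component of $H_{j-1}$ that is not large.

*Property 3.* We encode $B$, given $r$. Vertices with $r(v)=L$ need no information.

For $j<L$, put $N_j=Z_j\setminus Z_{j-1}$. Choose a maximal family of disjoint four-element subsets of $N_j$, each connected in $H_j$. Pick one *anchor* from each member, and let $A_j$ be the set of these anchors. Then $|A_j|\le|N_j|/4$.

For $v\in N_j$, let $d(v)$ be the distance in $H_j$ from $v$ to $A_j\cup Z_{j-1}$. The vertex $v$ belongs to a connected four-element subset of $Z_j$. This subset either meets $Z_{j-1}$ or, by maximality, meets a member of the chosen family. Hence $d(v)\le6$.

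The code contains all values $d(v)$ and the intervals $B_v$ of the anchors. These intervals take

$$\sum_{j<L}(L-j)|A_j|\le (nL-|r|)/4$$

bits. The other intervals are recovered in lexicographic order of $(r(v),d(v))$, as follows.

Let $v\in N_j$ be a non-anchor, and let $S$ be the set of vertices with a smaller pair $(r,d)$. Their intervals are already known. From the constraints between $v$ and $S$, compute

$$\mathrm{lo}=\max_{u\in S}(\min B_u+a_{uv}),\qquad \mathrm{hi}=\min_{u\in S}(\max B_u-a_{vu}).$$

Absent constraints are omitted, and an empty maximum or minimum is $-\infty$ or $+\infty$, respectively. Feasibility gives $\mathrm{lo}\le x_v\le\mathrm{hi}$.

Let $u$ be the next vertex on a shortest path in $H_j$ from $v$ to $A_j\cup Z_{j-1}$. Then $u\in S$. Suppose their constraint is $x_v-x_u\ge a_{uv}$. There are $y\in I_{j+1}(x_u)$ and $z\in I_{j+1}(x_v)$ with $z-y<a_{uv}$. Since $B_u\subseteq I_{j+1}(x_u)$,

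$$x_v<z+2^{j+1}<y+a_{uv}+2^{j+1}<\min B_u+a_{uv}+2^{j+2}\le \mathrm{lo}+2^{j+2}.$$

If the constraint has the opposite direction, then symmetrically $x_v>\mathrm{hi}-2^{j+2}$. So $x_v$ lies in one of two known ranges, each meeting at most five level-$j$ intervals. A digit in $\{1,\dots,10\}$ therefore identifies $B_v$. The code does not need to name $u$.

Each non-anchor with $r(v)<L$ gets one of $6\cdot10$ labels (distance and digit). One further label marks all other vertices. This proves the bound on the number of boxes.

To list the boxes, decode every possible code and discard the malformed ones. For each resulting box $B$, look for a feasible integer point $x\in B$ by the Bellman–Ford algorithm. Keep $B$ if such a point is found and $B(x)=B$. By Property 1, this test is correct whichever point is found. Finally, remove duplicates by sorting. ∎

## 4. Summing over the boxes

**Lemma 5.** Suppose a loopless graph has nonnegative edge weights, total weight $W$, and weighted degrees at most $\Delta$. In polynomial time one can order its vertices so that the edges leaving any prefix have total weight at most $W/2+\Delta$.

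**Proof.** Vertices of degree zero can go anywhere, so assume all degrees $d(i)$ are positive. For a vertex set $S$, let $\nu(S)=\sum_{i\in S}d(i)$, let $e(S)$ be the weight inside $S$, and let $d_S(i)$ be the weight from $i$ to $S$.

Start with all vertices in $S$, and repeatedly delete an $i\in S$ minimising $d_S(i)/d(i)$. We claim that throughout,

$$4W e(S)\ge \nu(S)(\nu(S)-\Delta).\tag{1}$$

This holds initially, when $e(S)=W$ and $\nu(S)=2W$.

Consider deleting $i$, and write $\nu=\nu(S)$ and $d=d(i)$. If $\nu<2d$, then $0\le\nu-d<\Delta$, so the new right-hand side of (1) is nonpositive. Otherwise, averaging gives $d_S(i)\le 2e(S)d/\nu$, and so

$$4We(S\setminus\{i\})\ge(\nu-2d)(\nu-\Delta)=(\nu-d)(\nu-d-\Delta)+d(\Delta-d).$$

Since $d\le\Delta$, this proves (1).

The weight leaving $S$ is therefore

$$\nu-2e(S)\le \nu-\frac{\nu^2}{2W}+\frac{\nu\Delta}{2W}\le \frac W2+\Delta.$$

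The sets $S$ are the prefixes of the reversed deletion order. ∎

**Proposition 6.** In the setting of Section 3, let $U$ be partitioned into nonempty blocks $U_1,\dots,U_K$ of size at most $b$. Let $F_i$ be an arbitrary integer-valued function of the variables in $U_i$, given as a table. Then

$$\sum_{x\text{ feasible}}\ \prod_{i=1}^K F_i(x|_{U_i})$$

can be computed with $(61(L+1))^n\,D^{n/4+4b}\operatorname{poly}(n,L)$ arithmetic operations.

**Proof.** The boxes of Lemma 4 partition the feasible points, so we treat each box separately. Fix a box $B$ with function $r$. Within $B$, only the residual constraints need checking. For a residual component $\Gamma$, write $r(\Gamma)$ for the common value of $r$ on it.

*Ordering the blocks.* Build a weighted graph on the blocks, omitting loops:

- A component of size two adds weight $r(\Gamma)$ between the blocks of its two vertices.
- A component of size three adds weight $r(\Gamma)/2$ for each of its three pairs.

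The total weight is at most $|r|/2$, and the degrees are at most $bL$. A cut that splits a triple separates exactly two of its pairs. So the weight of a cut equals the sum of $r(\Gamma)$ over the components it splits. By Lemma 5, we can renumber the blocks so that, for every $t$,

$$\sum_{\Gamma\text{ split by }U_1\cup\dots\cup U_t}r(\Gamma)\le |r|/4+bL.\tag{2}$$

*The variables to remember.* Sort each component $\Gamma$ by block index. Let $t(\Gamma)$ be the block index of its second vertex, or of its only vertex if $|\Gamma|=1$. Call $v\in\Gamma\cap U_i$ *alive* at all times between $i$ and $t(\Gamma)$, inclusive. Then all of $U_t$ is alive at time $t$, and all of $\Gamma$ is alive at time $t(\Gamma)$.

The components meeting $U_t$ contain at most $3b$ vertices. Any other component has at most one vertex alive at time $t$: its first if $t<t(\Gamma)$, or its third if $t>t(\Gamma)$. If it has such a vertex, it is counted in (2). Hence the variables alive at time $t$ have at most $2^{|r|/4}D^{4b}$ joint assignments within $B$.

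*The dynamic program.* Keep a table of partial sums indexed by these assignments. At time $t$:

1. Introduce the variables that become alive.
2. Multiply by $F_t$, and by the indicators of the residual constraints in components with $t(\Gamma)=t$.
3. Sum out the variables that are alive for the last time.

Each variable is alive during an interval. Each factor is used exactly once, while all its variables are alive. The result is therefore the required sum over $B$, computed with $2^{|r|/4}D^{4b}\operatorname{poly}(n,L)$ operations.

For a given $r$ there are at most $61^n2^{(nL-|r|)/4}$ boxes, so $|r|$ cancels in the total cost. Summing over the $(L+1)^n$ functions $r$ completes the proof. ∎

## 5. Proof of Theorem 1

### 5.1 Counting when $s\le 2n\ell$

Put $L=\lceil\log\ell\rceil$, $D=2^L$, $b=\lceil n/L\rceil$ and $K=\lceil n/b\rceil\le\min\{L,n\}$. *Cell* $q$ consists of the colours in $[qD,(q+1)D)$ that are less than $s$. There are at most $2n$ cells.

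The *outline* of an assignment $c$ consists of the following data.

- The blocks $V_1,\dots,V_K$, obtained by sorting the vertices by $(c(v),v)$ and cutting after every $b$ vertices.
- The cell $q_i$ of the largest colour in $V_i$. With $q_0=0$, the colours of $V_i$ lie in cells $q_{i-1},\dots,q_i$.
- For each $v\in V_i$, its cell if that cell is one of $q_{i-1},q_{i-1}+1,q_i-1,q_i$. Otherwise $v$ is marked *deep*.

We enumerate all such data in which the block sizes are correct, the $q_i$ are nondecreasing, the recorded cells of $V_i$ lie in $[q_{i-1},q_i]$, and some vertex of $V_i$ has cell $q_i$. The number of choices is at most

$$K^n\binom{2n+K}{K}5^n\le(40L)^n.$$

Fix an outline. Give each non-deep vertex its cell as its list. Give each deep vertex of $V_i$ the union of the cells $q_{i-1}+2,\dots,q_i-2$. An assignment is proper and has this outline exactly when it respects the lists, is proper on each block, and satisfies

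$$c(v)-c(u)\ge\max\{w(u,v),[u>v]\}\qquad(u\in V_i,\ v\in V_{i'},\ i<i').\tag{3}$$

If $u$ or $v$ is deep, a whole cell separates their lists, so (3) holds automatically.

Let $U_i$ be the set of non-deep vertices of $V_i$. For each such vertex, let $x_v$ be the offset of $c(v)$ within its cell. Then (3) is a system of difference constraints on the $x_v$.

Let $F_i(x|_{U_i})$ be the number of proper, list-respecting assignments of $V_i$ with the given offsets. By Theorem 2, all these tables can be computed in time $D^b(2D)^b\operatorname{poly}(n,\ell)$. Proposition 6 then counts the proper assignments with this outline. All integers involved have polynomially many bits.

Since $D<2\ell$ and $D^b\le2^nD$, the total time over all outlines is

$$2^{O(n)}L^{2n}\ell^{n/4}\operatorname{poly}(n,\ell).$$

This proves (b) for $s\le2n\ell$. Trying every $s\le n\ell$ proves (a) for $\ell\le n^2$.

### 5.2 Counting for larger $s$

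The count is eventually polynomial in $s$ [9, 11]. We include the short argument.

Compress an assignment by moving its least colour to 0 and shortening to $\ell$ every longer gap between consecutive used colours. An assignment is proper exactly when its compression is.

Suppose a compressed assignment has largest colour $h\le(n-1)\ell$ and has $t\le n-1$ gaps of length exactly $\ell$. For $s\ge n\ell$, its preimages arise by distributing at most $s-1-h$ units among these gaps and the initial shift. There are $\binom{s-h+t}{t+1}$ ways to do this.

Thus, for $s\ge n\ell$, the count is a polynomial in $s$ of degree at most $n$. Interpolating from $s=n\ell,\dots,n\ell+n$ completes (b).

### 5.3 Large weights

We compute the span in time $O^*((C'n\log n)^{n/2})$ for arbitrary weights, with $C'$ an absolute constant. This proves (a) for $\ell>n^2$. By binary search, it suffices to test a given $s$.

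For an ordering $\pi$ of a vertex set, define the proper assignment

$$c_\pi(v)=\max\big(\{0\}\cup\{c_\pi(u)+w(u,v):u\text{ precedes }v\}\big).$$

Try all partitions $V=X\cup Y$ with $|Y|=d=\lfloor n/2\rfloor$. For orderings $\pi$ of $X$ and $\sigma$ of $Y$, define vectors indexed by $Y$:

$$p_\pi(y)=\max_{x\in X}\big(c_\pi(x)+w(x,y)\big),\qquad q_\sigma(y)=s-1-c_\sigma(y).$$

If $p_\pi\le q_\sigma$ coordinatewise, then $c_\pi$ on $X$ and $q_\sigma$ on $Y$ form a proper assignment into $\{0,\dots,s-1\}$.

Conversely, given a proper $c$, let $X$ be its lower half in colour order. Let $\pi$ order $X$ by increasing colour and let $\sigma$ order $Y$ by decreasing colour. By induction, $c_\pi\le c$ on $X$ and $q_\sigma\ge c$ on $Y$. Hence $p_\pi\le q_\sigma$.

We look for such a pair by Bentley's divide-and-conquer method [1]. Sort all vectors by their last coordinate, with $p$-vectors first in ties, and split the list in half. Recurse on each half. Also recurse on the lower $p$-vectors together with the upper $q$-vectors, dropping the last coordinate. Calls with no coordinates or at most one vector are trivial.

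There are at most $2\lceil n/2\rceil!\le 2^h$ vectors, where $h=O(n\log n)$. A call containing a given vector is determined by a sequence of at most $h$ halvings and at most $d$ coordinate drops. Each vector therefore occurs in at most

$$(h+1)(d+1)\binom{h+d}{d}=(O(\log n))^{n/2}$$

calls. Multiplying by the numbers of vectors and partitions gives the claimed time. ∎

## 6. Fixed weight bounds: proof of Theorem 3

The implication (b) ⇒ (c) is immediate. For the other two we use these published results.

- Statement (a) implies that $k$-SAT is solvable in time $O(2^{\eta N})$ for all $k$ and all $\eta>0$ [6].
- If 3-colouring of $N$-vertex graphs of maximum degree four is solvable in time $O(2^{\eta N})$ for every $\eta>0$, then (a) holds. This follows from sparsification [6] and the linear-size reductions of [5].
- Given two families of subsets of $V$, the family of disjoint unions of one set from each can be computed in time $O^*(2^n)$ [2].

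Our reductions are deterministic. For bounded-error algorithms, each subroutine call is amplified by repetition, at polynomial cost.

### 6.1 Proof that (a) implies (b)

Fix $\ell$ and small constants $\gamma,\eta>0$. To test a given $s\le n\ell$, divide the colours into cells $1,\dots,t$ of length $\ell$, the last possibly shorter. Add empty cells $0$ and $t+1$.

A *marker* is a triple $\tau=(i,Y,a)$, where $|Y|\le\gamma n$ and $a$ is a proper assignment of $Y$ into cell $i$. With $H$ denoting binary entropy, the number of markers is

$$R\le(n+2)\,2^{H(\gamma)n}\ell^{\gamma n}.$$

Consider markers $\tau=(i,Y,a)$ and $\tau'=(i',Y',a')$ with $Y\cap Y'=\emptyset$ and $0<i'-i\le1+1/\gamma$. Let $\mathcal G_{\tau,\tau'}$ be the family of sets $Z$ with $Y'\subseteq Z\subseteq V\setminus Y$ that have the following property: $a\cup a'$ extends to a proper assignment of $Y\cup Z$ that puts $Z\setminus Y'$ in the cells strictly between $i$ and $i'$.

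In a membership test for this family, each vertex has only a constant number of possible colours. Encoding the colours in binary gives a formula of constant clause width with $O(n)$ variables. By (a), each test takes time $O(2^{\eta n})$.

Set $\mathcal F_\tau=\{\emptyset\}$ for the unique marker in cell 0. In increasing order of cells, compute

$$\mathcal F_{\tau'}=\bigcup_\tau\{X\cup Z:\ X\in\mathcal F_\tau,\ Z\in\mathcal G_{\tau,\tau'},\ X\cap Z=\emptyset\}.$$

Accept if $V$ belongs to the family of the unique marker in cell $t+1$.

By induction, every $X\in\mathcal F_{(i,Y,a)}$ has a proper assignment into the cells up to $i$ whose part in cell $i$ is exactly $(Y,a)$. In the inductive step, the only unchecked pairs are between $X\setminus Y$ and $Z$, and a whole cell separates them.

Conversely, in a proper assignment fewer than $1/\gamma$ cells contain more than $\gamma n$ vertices. Taking all the other cells as markers leads to acceptance.

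The total time is $O^*(R^2\,2^{(1+\eta)n})$. For sufficiently small $\gamma$ and $\eta$, this is $O((2+\varepsilon)^n)$. ∎

### 6.2 Proof that (c) implies (a)

The reduction borrows two devices: copying a permutation by one-sided inequalities, from Socała [10], and guessing multiplicities, from Cygan et al. [3].

**Lemma 7.** Let $\rho\ge2$ be an integer and put $k=6^\rho$. Let $G$ have $N$ vertices and maximum degree at most four. One can generate at most $2^n$ decision instances of $12k^3$-bounded Channel Assignment, each with $n\le480N/\rho+O(k^7)$ vertices, such that $G$ is 3-colourable exactly when one of them is positive. Each instance is generated in time $\operatorname{poly}(N,k)$.

**Proof.** Put $M=2k^3$.

*Items.* An *item* is an ordered pair $(u,v)$ with $u=v$ or $uv\in E(G)$. Its *values* are the at most six proper 3-colourings of $G[\{u,v\}]$. Items with the same first coordinate must agree on its colour (*row conditions*). Items with the same second coordinate must agree on its colour (*column conditions*). These conditions can all be met exactly when $G$ is 3-colourable.

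*Buckets.* Distribute the vertices evenly among rows $0,\dots,M-1$. We also give each vertex a column in $\{0,\dots,M-1\}$, and put the item $(u,v)$ in the *bucket* $(\mathrm{row}(u),\mathrm{col}(v))$.

A row receives at most $5\lceil N/M\rceil$ items. Put $h=\lceil30\lceil N/M\rceil/M\rceil$. At most $M/6$ buckets in a row can contain $h$ or more items. Choose the columns one vertex at a time. Since there are at most five items $(\cdot,v)$, some column sends all of them to buckets that currently hold fewer than $h$ items. Each bucket then ends with at most $h+4$ items.

*Words.* Split each bucket into at most $\mu=\lceil(h+4)/\rho\rceil$ *words* of at most $\rho$ items. A *value* of a word is a choice of item values that meets the conditions inside the word. If some word has no value, $G$ is not 3-colourable and we stop. Otherwise, fix for each word a surjection from the *labels* $\{1,\dots,k\}$ onto its values.

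Call two words *adjacent* if a condition links them. Each word has at most $8\rho\le k/2$ neighbours.

*Slots.* Let $S=\{2ki^2+i:0\le i<k\}\subseteq[0,M)$. The sum of the elements indexed by $i$ and $j$ determines $i+j$ and $i^2+j^2$, and hence $\{i,j\}$. Consequently, distinct translates of $S$ share at most one point.

Put $g=\lceil2\mu/k\rceil$. Greedily give each word a *slot* in $S$, so that adjacent words get different slots and each slot is used at most $g$ times per bucket. This is possible because neighbours exclude at most $k/2$ slots and the bucket limit excludes fewer than $k/2$.

A word in bucket $(p,q)$ with slot $\sigma$ has the *offsets*

$$\alpha=M+p-\sigma,\qquad \beta=4M+q-\sigma.$$

For each of the at most $4M^2$ offset pairs, create $g$ *gadgets*. Words with equal offsets and equal slots lie in the same bucket. We can therefore distribute the words among the gadgets with their offsets so that no gadget uses a slot twice.

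*The instances.* Let $s=6M$. Create vertices $z_0,\dots,z_{s-1}$ with $w(z_i,z_j)=|i-j|$. Up to reflection, every proper assignment has $c(z_i)=i$. Edges of weight 1 to these vertices can thus impose arbitrary lists.

A gadget with offsets $(\alpha,\beta)$ consists of two cliques with edge weights 1:

- vertices $y_1,\dots,y_k$ with list $\alpha+S\subseteq[0,3M)$;
- vertices $y'_1,\dots,y'_k$ with list $\beta+S\subseteq[3M,6M)$.

Set $w(y_i,y'_i)=\beta-\alpha$. This imposes $c(y'_i)-\beta\ge c(y_i)-\alpha$. Both sides run through $S$ as $i$ varies, so equality holds for every $i$. The proper assignments of a gadget thus correspond exactly to the bijections from its indices to $S$.

We create one instance for each way of giving the indices of every gadget a nondecreasing sequence of labels. A gadget has $2k$ vertices and at most $4^k$ such sequences, so there are at most $2^n$ instances. A word takes its value from the label of the index placed at its slot. Every choice of word values arises in this way in some instance.

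Suppose a row condition links two words in row $p$. Their slots differ, so their offsets $\alpha,\tilde\alpha$ differ. The lists $\alpha+S$ and $\tilde\alpha+S$ therefore meet exactly in $M+p$. Join $y_i$ in the first gadget to $y_j$ in the second by an edge of weight 1 whenever their labels give values of the two words that violate the condition. This edge is violated exactly when both vertices have colour $M+p$, that is, when the two words read these indices. Column conditions are enforced in the same way on the primed vertices, at colour $4M+q$.

Hence some instance is positive exactly when all conditions can be met. All weights are less than $6M=12k^3$, and

$$n\le6M+8kM^2g\le16M^2\mu+O(kM^2)\le480N/\rho+O(k^7).\qquad∎$$

Now assume (c). Choose a small $\delta$ and a large $\ell$ that admits an $O(\ell^{\delta n})$ algorithm. Let $\rho\ge2$ be maximal with $12\cdot216^\rho\le\ell$. Then $\log\ell\le14\rho$.

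By Lemma 7, 3-colourability of graphs of maximum degree four can be decided in time

$$O^*\big((2\ell^\delta)^{480N/\rho}\big)\le O^*\big(2^{(480/\rho+6720\delta)N}\big).$$

The coefficient of $N$ can be made arbitrarily small, so (a) holds. This completes the proof of Theorem 3. ∎
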